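\documentclass[11pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\numberwithin{equation}{section}

\keywords{affine Lipschitzian mappings, fixed point, Koml\'os' Theorem,
Opial modulus, convergence in measure}

\begin{document}

\title[Shrinking balls and affine mappings]
{Koml\'os' Theorem, shrinking balls and fixed points of affine mappings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a Banach function space with the Koml\'os and non-strict Opial
conditions, and let $C\subset X$ be nonempty, closed, convex and bounded.
Dom\'{\i}nguez Benavides and Jap\'on proved that an affine Lipschitzian
mapping $T:C\to C$ has a fixed point if $S(T)<(1+r_\tau(1))/t(C)$. Here $S(T)$
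is the lower Ces\`aro limit of the Lipschitz constants of the iterates,
$r_\tau$ is the Opial modulus, and $t(C)$ measures how far $C$ is from being
closed in measure. We give a short proof of this theorem. If a ball contains an
approximate fixed point sequence, then so does a ball which is smaller by a
fixed factor and is centred at a Koml\'os limit of that sequence. Repeating
this step, we obtain balls which converge to a fixed point.
\end{abstract}

\maketitle

\section{Introduction}

Metric fixed point theory looks for geometric conditions which can take the
place of compactness. For affine mappings the question has a simple form. An
affine self-mapping of a bounded convex set always has approximate fixed
points, namely the Ces\`aro means of any orbit. If the mapping is continuous
and the set is weakly compact, every weak cluster point of these means is
fixed. In $L_1$, Koml\'os' Theorem \cite{Kom} still provides limits, but only
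almost everywhere. Such a limit need not belong to the set, and the mapping
need not be continuous for this convergence. Nevertheless, Dom\'{\i}nguez
Benavides and Jap\'on \cite[Theorem 3.3]{DJ} obtained a fixed point under the
condition $S(T)<(1+r_\tau(1))/t(C)$, and they showed that this bound is sharp.
The purpose of this note is to give a simpler proof of their theorem.

Section 2 recalls the Opial and Koml\'os conditions. Section 3 contains the
definitions of $t(C)$ and $S(T)$, the proof and two consequences. In Section 4
we use an example from \cite{DJ} to see how the argument breaks down when the
inequality becomes an equality.

The only earlier proof we know is the one in \cite{DJ}. It decreases step by
step a functional on $C$, defined as an infimum of asymptotic distances to
a.e.\ convergent approximate fixed point sequences. Each step involves two
such sequences, an iterated limit which is estimated through the continuity of
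the Opial modulus, and two cases, according to which sequence lies closer to
its limit. We work instead with balls containing an approximate fixed point
sequence, and we allow their centres to lie \emph{outside} $C$. The Koml\'os
limit can then serve as the next centre. As a result, the second sequence does
not have to converge, and a single one of its terms is enough. The functional,
the iterated limit, the continuity of the modulus and the two cases are no
longer needed.

Several ingredients are borrowed. From \cite{DJ} we take the use of Koml\'os'
Theorem on approximate fixed point sequences and the comparison of such a
sequence with the Ces\`aro means of an orbit. Reaching a fixed point through
geometrically decreasing radii is the classical scheme of Goebel and Kirk
\cite{GK} and Lifshitz \cite{Lif} for uniformly Lipschitzian mappings. The
Opial modulus at $1$ had been used earlier in the same role for asymptotically
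regular mappings; see, for instance, Kuczumow \cite{Kuc}.

\section{Preliminaries}

Throughout, $X$ is a Banach space, $\tau$ is a linear topology on $X$, and
$B(y,R)$ is the closed ball with centre $y\in X$ and radius $R>0$. The space
satisfies the \emph{non-strict Opial condition} with respect to $\tau$ if
$\liminf_n\|x_n-x\|\le\liminf_n\|x_n-y\|$ whenever $\tau$-$\lim_n x_n=x$ and
$y\in X$. Applying this to a subsequence along which $\|x_n-x\|$ tends to its
upper limit, we also get
\begin{equation}\label{opial}
\limsup_n\|x_n-x\|\le\limsup_n\|x_n-y\|.
\end{equation}
We need the \emph{Opial modulus} only at the point $1$:
$$
r_\tau(1)=\inf\Big\{\liminf_n\|u_n-u\|-1:\ \tau\text{-}\lim_n u_n=0,\
\liminf_n\|u_n\|\ge1,\ \|u\|\ge1\Big\}.
$$
Suppose that $\tau$-$\lim_n x_n=x$, that $\liminf_n\|x_n-x\|\ge\rho>0$ and
that $\|z-x\|\ge\rho$. The choice $u_n=(x_n-x)/\rho$, $u=(z-x)/\rho$ gives
\begin{equation}\label{modulus}
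\liminf_n\|x_n-z\|\ge(1+r_\tau(1))\,\rho.
\end{equation}

\begin{definition}\label{komlos}
The space $X$ satisfies the \emph{Koml\'os condition} with respect to $\tau$
if each bounded sequence in $X$ has a subsequence whose arithmetic means
$\tau$-converge to a point of $X$.
\end{definition}

In \cite{DJ}, $X$ is a Banach function space over a $\sigma$-finite measure
$\mu$, and $\tau$ is the topology of local convergence in measure (convergence
in measure, if $\mu$ is finite). The Koml\'os condition assumed there asks for
a subsequence such that the means of all its further subsequences converge
a.e.\ to one element of $X$. Since a.e.\ convergence implies
$\tau$-convergence, that condition implies the one in
Definition~\ref{komlos}. Koml\'os' Theorem \cite{Kom} states that it holds in
$L_1(\mu)$ for a probability $\mu$, and a change of density extends this to
$\sigma$-finite measures.

\section{Main result}

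From now on $C$ is a nonempty, norm-closed, convex and bounded subset of $X$.

\begin{definition}[\cite{DJ}]
The coefficient $t(C)$ is the infimum of the numbers $\lambda\ge0$ such that
$$
\inf_{c\in C}\limsup_n\|x_n-c\|\le\lambda\limsup_n\|x_n-x\|
$$
for every sequence $(x_n)\subset C$ which $\tau$-converges to a point
$x\in X$.
\end{definition}

Taking $c=x_m$ with $m$ large shows that $t(C)\le2$. If $C$ is $\tau$-closed,
taking $c=x$ shows that $t(C)\le1$.

Let $T:C\to C$ be affine and Lipschitzian. We write $|U|$ for the least
Lipschitz constant of a mapping $U:C\to C$, and we put
$$
S(T)=\liminf_s\frac{|T|+\cdots+|T^s|}{s},\qquad
A_s=\frac{T+\cdots+T^s}{s}:C\to C.
$$
By the triangle inequality, $\liminf_s|A_s|\le S(T)$. An \emph{approximate
fixed point sequence} (a.f.p.s.) is a sequence $(x_n)\subset C$ with
$\|Tx_n-x_n\|\to0$. We record three standard facts.

\begin{lem}\label{facts}
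Let $c\in C$ and let $(x_n)$ be an a.f.p.s.
\begin{itemize}
\item[(a)] The sequence $(A_sc)_s$ is an a.f.p.s.
\item[(b)] The arithmetic means of any subsequence of $(x_n)$ form an a.f.p.s.
\item[(c)] For each fixed $s$, $\lim_n\|A_sx_n-x_n\|=0$.
\end{itemize}
\end{lem}

\begin{proof}
Part (a) holds because $TA_sc-A_sc=(T^{s+1}c-Tc)/s$ and $C$ is bounded. Part
(b) holds because $u\mapsto\|Tu-u\|$ is convex. For (c), average the
inequalities $\|T^jx_n-x_n\|\le\sum_{i=0}^{j-1}|T|^i\,\|Tx_n-x_n\|$ over
$j=1,\dots,s$.
\end{proof}

For a function space and local convergence in measure, the next statement is
the theorem of Dom\'{\i}nguez Benavides and Jap\'on. The quotient is read as
$+\infty$ if $t(C)=0$.

\begin{theorem}\label{main}
Suppose that $X$ satisfies the Koml\'os and non-strict Opial conditions with
respect to $\tau$. An affine Lipschitzian mapping $T:C\to C$ has a fixed point
provided that
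$$
S(T)<\frac{1+r_\tau(1)}{t(C)}.
$$
\end{theorem}

\begin{proof}
Fix $L>S(T)$, $\lambda>t(C)$ and $q\in(0,1)$ such that
$L\lambda<(1+r_\tau(1))\,q$. Then $|A_s|\le L$ for infinitely many $s$.

\medskip
\noindent\textbf{Claim.} \emph{If $B(y,R)$ contains an a.f.p.s., then so does
$B(x,qR)$ for some $x\in X$ with $\|x-y\|\le2R$.}
\medskip

By the Koml\'os condition and Lemma~\ref{facts}(b), the convex set $B(y,R)$
contains an a.f.p.s.\ $(x_n)$ which $\tau$-converges to some $x\in X$. By
\eqref{opial}, $\limsup_n\|x_n-x\|\le R$. Hence $\|x-y\|\le2R$ and, since
$\lambda>t(C)$, there is $c\in C$ with
$$
\limsup_n\|x_n-c\|\le\lambda R.
$$
Suppose that $B(x,qR)$ contains no a.f.p.s. Then each of the two a.f.p.s.\
$(x_n)$ and $(A_sc)$ has only finitely many terms in this ball. So
$\liminf_n\|x_n-x\|\ge qR$, and we can fix $s$ with $\|A_sc-x\|>qR$ and
$|A_s|\le L$. Now \eqref{modulus} and Lemma~\ref{facts}(c) give
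$$
(1+r_\tau(1))\,qR\le\liminf_n\|x_n-A_sc\|
=\liminf_n\|A_sx_n-A_sc\|\le L\lambda R,
$$
contrary to the choice of $q$. This proves the Claim.

\medskip

By Lemma~\ref{facts}(a), any ball $B(y_0,R)\supset C$ contains an a.f.p.s.
The Claim yields, inductively, points $y_m\in X$ such that
$\|y_{m+1}-y_m\|\le2q^mR$ and each $B(y_m,q^mR)$ contains an a.f.p.s. Thus
$(y_m)$ converges in norm to some $p\in X$. Pick $u_m\in C\cap B(y_m,q^mR)$
with $\|Tu_m-u_m\|\le q^m$. Then $\|u_m-p\|\to0$. Since $C$ is closed and $T$
is continuous, $p\in C$ and $Tp=p$.
\end{proof}

The number $S(T)$ was used only to ensure that $|A_s|\le L$ infinitely often,
so it can be replaced by $\liminf_s|A_s|$. Also, in a function space as in
\cite{DJ} the sequence $(x_n)$ above converges a.e. The proof is therefore
unchanged if $t(C)$ and $r_\tau(1)$ are defined by means of a.e.\ convergence.

The construction also locates a fixed point.

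\begin{cor}
Under the hypotheses of Theorem~\ref{main}, put
$\theta=S(T)\,t(C)/(1+r_\tau(1))$. For every $y\in X$ and every a.f.p.s.\
$(u_n)$,
$$
\operatorname{dist}(y,\operatorname{Fix}T)\le
\frac{2}{1-\theta}\,\liminf_n\|u_n-y\|.
$$
\end{cor}

\begin{proof}
Any $q\in(\theta,1)$ can be used in the proof above. The iteration can start
from $B(y,R)$ for any $R>\liminf_n\|u_n-y\|$, since this ball contains a
subsequence of $(u_n)$. The resulting fixed point satisfies
$\|p-y\|\le2R/(1-q)$.
\end{proof}

Let now $X=L_1(\mu)$ with $\mu$ $\sigma$-finite, and let $\tau$ be local
convergence in measure. If $(u_n)$ is $\tau$-null and $u\in X$, then
\begin{equation}\label{L1}
\lim_n\big(\|u_n-u\|-\|u_n\|\big)=\|u\|.
\end{equation}
This follows by dominated convergence along a.e.\ convergent subsequences,
because $\big||u_n-u|-|u_n|\big|\le|u|$. Hence the non-strict Opial condition
holds and $1+r_\tau(1)\ge2$, and we recover \cite[Corollary 3.4]{DJ}.

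\begin{cor}\label{corL1}
If $C\subset L_1(\mu)$, every affine Lipschitzian mapping $T:C\to C$ with
$S(T)<2/t(C)$ has a fixed point. When $C$ is $\tau$-closed, $S(T)<2$ is
enough.
\end{cor}

The applications to Orlicz spaces and to non-commutative $L_1$-spaces in
\cite[Section 3]{DJ} consist in verifying the hypotheses of
Theorem~\ref{main}, and we do not repeat them.

\section{A sharp example}

The following is \cite[Example 4.3]{DJ}, written in $\ell_1$ and with the
endpoints $t=1,2$ included. It shows that both the theorem and the Claim fail
when $S(T)\,t(C)=1+r_\tau(1)$.

\begin{example}
In $\ell_1$ the topology $\tau$ is that of coordinatewise convergence. By
\eqref{L1} and the unit vectors $e_j$, we have $1+r_\tau(1)=2$. Fix
$t\in[1,2]$, let $v_1=(t-1)e_1$ and $v_j=e_j$ for $j\ge2$, and define
$$
C=\Big\{\sum_{j\ge1}a_jv_j:\ a_j\ge0,\ \sum_{j\ge1}a_j=1\Big\},\qquad
T\Big(\sum_{j\ge1}a_jv_j\Big)=\sum_{j\ge1}a_jv_{j+1}.
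$$
The coefficients $a_j$, $j\ge2$, are coordinates and they determine $a_1$. So
$C$ is closed, convex and bounded, and $T$ is well defined and affine. For
$u=\sum_ja_jv_j\in C$,
\begin{equation}\label{displ}
\|Tu-u\|\ge\sum_{j\ge2}|a_{j-1}-a_j|\ge\sup_ja_j>0,
\end{equation}
so $T$ has no fixed point.

Let $u,w\in C$, write $u-w=\sum_jd_jv_j$ with $\sum_jd_j=0$, and put
$D=\sum_{j\ge2}|d_j|$. Since $|d_1|\le D$, for every $s\ge1$ we have
$$
\|T^su-T^sw\|=|d_1|+D\le\frac2t\big((t-1)|d_1|+D\big)=\frac2t\,\|u-w\|.
$$
Thus $S(T)\le2/t$. The same notation shows that $\|u-w\|\le tD$. If
$(x_n)\subset C$ converges coordinatewise to $x$, let $c$ be the point of $C$
which agrees with $x$ in all coordinates $j\ge2$. Then
$\|x_n-c\|\le t\,\|x_n-x\|$, whence $t(C)\le t$. Corollary~\ref{corL1} now
forces $S(T)=2/t$ and $t(C)=t$.

The ball $B(0,1)$ contains $C$, and hence an a.f.p.s. On the other hand, by
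\eqref{displ}, every a.f.p.s.\ $(u_n)$ is $\tau$-null and satisfies
$\|u_n\|\to1$. By \eqref{L1}, $\|u_n-y\|\to1+\|y\|$ for every $y\in\ell_1$.
Therefore no ball of radius less than $1$ contains an a.f.p.s., and the Claim
fails for every $q<1$.
\end{example}

\begin{thebibliography}{9}

\bibitem{DJ}
T. Dom\'{\i}nguez Benavides and M. A. Jap\'on,
\emph{Koml\'os' Theorem and the fixed point property for affine mappings},
Proc. Amer. Math. Soc. \textbf{146} (2018), 5311--5322.
Statement numbers and the description of the proof refer to the version
arXiv:1709.03333.

\bibitem{GK}
K. Goebel and W. A. Kirk,
\emph{A fixed point theorem for transformations whose iterates have uniform
Lipschitz constant}, Studia Math. \textbf{47} (1973), 135--140.

\bibitem{Kom}
J. Koml\'os, \emph{A generalization of a problem of Steinhaus},
Acta Math. Acad. Sci. Hungar. \textbf{18} (1967), 217--229.

\bibitem{Kuc}
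T. Kuczumow, \emph{Opial's modulus and fixed points of semigroups of
mappings}, Proc. Amer. Math. Soc. \textbf{127} (1999), 2671--2678.

\bibitem{Lif}
E. A. Lifshitz, \emph{A fixed point theorem for operators in strongly convex
spaces} (Russian), Vorone\v{z}. Gos. Univ. Trudy Mat. Fak. \textbf{16} (1975),
23--28.

\end{thebibliography}

\end{document}
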